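% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoRunningHeads

\topmatter
\title The phase transition for nonsingular Poisson suspensions \endtitle

\abstract
The Poisson suspension of a nonsingular transformation without invariant sets of finite positive measure is shown to be either conservative or totally dissipative, and the only obstruction to this dichotomy in general is identified. This answers a question of Danilenko, Kosloff and Roy. The critical intensity is located by means of relative entropy. For bounded monotone nonsingular Bernoulli shifts we obtain a necessary and sufficient condition for conservativeness. In the critical regime it is Kolmogorov's integral test.
\endabstract
\endtopmatter

\document

\head 0. Introduction \endhead

Let $(X,\mu)$ be a standard nonatomic $\sigma$-finite measure space. For an invertible nonsingular transformation $T$ of $X$, put
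$$
r_n:=\frac{d\mu\circ T^n}{d\mu},\qquad b(n):=\|\sqrt{r_n}-1\|_2^2 .
$$
The group $\text{Aut}_2(X,\mu)$ consists of the $T$ with $b(1)<\infty$. These are exactly the $T$ whose Poisson suspension $(X^*,\mu^*,T_*)$ is nonsingular \cite{DaKoRo1}. Once such a suspension, or a nonsingular Bernoulli shift, is known to be conservative, its ergodicity and Krieger type can often be determined (see \cite{DaKoRo2}, \cite{DaKo}, \cite{BjKoVa}, \cite{BeVa}). Conservativeness itself is less well understood. It is usually proved by a second moment estimate and disproved by a Hellinger estimate, and the two estimates do not meet.

Let $\mu_t:=t\mu$. We say that $T$ has {\it bounded distortion} if $\alpha^{-1}\le r_n\le\alpha$ for some $\alpha$ and all $n$. Under this assumption, together with $r_1-1\in L^1(\mu)$, Danilenko, Kosloff and Roy \cite{DaKoRo2} found a phase transition: $(X^*,\mu_t^*,T_*)$ is conservative below a {\it bifurcation point} $t_0$ and totally dissipative above it. In their basic example they showed that $\frac16\le t_0\le4$. They call $T_*$ {\it CCIS} if at every intensity it is either conservative or totally dissipative, and they ask for necessary and sufficient conditions for this property \cite{DaKoRo2, \S7}. We study the following problem:
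\roster
\item"" {\it For which $T$ is the transition sharp? Where does it occur, and what happens at the bifurcation point?}
\endroster

Let $X_f$ be the measurable union of the $T$-invariant sets of finite measure. Let $X_1\subset X_f$ be the union of those of them that carry an equivalent invariant probability. We call $X_0:=X_f\setminus X_1$ the {\it trap} of $T$, and we say that $T$ is {\it trap-free} if $\mu(X_0)=0$. Ergodic transformations of an infinite measure space are trap-free. So are transformations of bounded distortion.

\proclaim{Theorem A} Let $T\in\text{\rom{Aut}}_2(X,\mu)$, and let $C_t$ be the conservative part of $(X^*,\mu_t^*,T_*)$.
\roster
\item"(i)" Whether a configuration belongs to $C_t$ depends only on its restriction to $X_0$. The set $C_t$ is null or conull if and only if $T_*\times T$ is conservative on $C_t\times X_0$.
\item"(ii)" If $T$ is trap-free then $T_*$ is CCIS. There is $t_0\in[0,\infty]$ such that $T_*$ is conservative for $t<t_0$ and totally dissipative for $t>t_0$.
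\item"(iii)" If $A\subset X_0$ is invariant and $0<\mu(A)<\infty$, then there is a trap-free $\widetilde T$ such that, at every intensity, the conservative part of the suspension of $(T\restriction A)\sqcup\widetilde T$ is $\{\omega\mid\omega(A)=0\}$.
\endroster
\endproclaim

Part (i) is a criterion for CCIS. It involves $T_*$, which is to be expected: any $T$ acquires the property once we adjoin a component whose suspension is always totally dissipative. Parts (ii) and (iii) give the answer in terms of the base alone. The property holds for $T$, and persists under restriction to invariant sets and disjoint union with trap-free systems, {\it if and only if} $T$ is trap-free. Besides the case treated in \cite{DaKoRo2}, the Hopf decomposition was known for Bernoulli shifts \cite{BeVa}, which cover totally dissipative $T$, and for infinite direct products of finite type \cite{DaLe}.

We next locate $t_0$. For positive functions $f,g$ on $X$ let $I(f|g):=\int(f\log\frac fg-f+g)\,d\mu$. Put $\bar r_N:=\frac1N\sum_{0\le n<N}r_n$ and
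$$
\gather
J_N:=\frac1N\sum_{0\le n<N}I(r_n|\bar r_N),\qquad
K_N:=\min\{I(1|w)\mid w\in\text{conv}(r_N,\dots,r_{2N-1})\},\\
\delta(T):=\limsup_{s\to\infty}s^{-1}\log\#\{n\in\Bbb Z\mid b(n)\le s\}.
\endgather
$$

\proclaim{Theorem B} Let $T\in\text{\rom{Aut}}_2(X,\mu)$ have bounded distortion.
\roster
\item"(i)" $\limsup_N\frac{\log N}{J_N}\le t_0\le\limsup_N\frac{\log N}{K_N}$.
\item"(ii)" $c_\alpha\delta(T)\le t_0\le2\delta(T)$, where $c_\alpha>0$ depends only on $\alpha$.
\item"(iii)" If $b(n)\to\infty$, $b(n)\sim\max_{0\le m\le n}b(m)$ and $\|r_n-1\|_3^3=o(b(n))$, then $t_0=\limsup_n\frac{\log n}{b(n)}$.
\item"(iv)" If $b(n)=\beta\log n+O(\sqrt{\log n})$ with $\beta>0$ and $\|r_n-1\|_3^3=O(\sqrt{\log n})$, then $T_*$ is conservative if and only if $t\le1/\beta$.
\endroster
\endproclaim

Nothing is assumed here about the Hopf decomposition of the base. Part (ii) is included for comparison. It is what the moment estimates of \cite{DaKoRo1} and \cite{DaKoRo2} give, and it parallels the bounds for Gaussian actions in \cite{ArIsMa}.

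When $T$ is totally dissipative, $T_*$ is a nonsingular Bernoulli shift, and we can go further. Let $S$ be the left shift on $(\Lambda^{\Bbb Z},\bigotimes_k\nu_k)$, where $\nu_k\sim\nu$ for all $k$ and $\nu_k=\nu$ for $k\le0$. We call $S$ {\it monotone} if, for $k\ge 1$, the densities of the $\nu_k$, or of their Poisson intensities, move monotonically towards $1$. We call it {\it bounded} if these densities stay away from $0$ and $\infty$ (see Definition 4.1). Let $R_n$ be the Radon-Nikodym derivative of $S^n$, and put
$$
Z_N(x):=\prod_{k=1}^N\frac{d\nu_k}{d\nu}(x_k),\qquad H_N:=E(\log Z_N),\qquad V_N:=\text{Var}(\log Z_N).
$$

\proclaim{Theorem C} If $S$ is monotone then almost surely
$$
\log\sum_{0\le n<N}R_n=\max_{1\le n\le N}\log\frac n{Z_n}+O(\log\log N).
$$
If $S$ is also bounded, then it is conservative if and only if a standard Brownian motion $B$ almost surely satisfies
$$
B(V_N)\ge H_N-\log N\quad\text{for infinitely many }N,
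$$
and otherwise it is totally dissipative.
\endproclaim

Thus conservativeness is decided by comparing the relative entropy $H_N$ with $\log N$, and ties are broken by the law of the iterated logarithm (Corollary 4.5). The closest analogue we know is Shepp's covering theorem \cite{Sh}, which corresponds to intensities with values $0$ and $1$ and to a nonrandom $Z_N$. Exact critical parameters were previously known for groups acting on trees (\cite{ArIsMa}, \cite{Be}).

\example{Example D} The suspension constructed in \cite{DaKoRo2} is weakly mixing of stable type $III_1$ for $0<t\le2$ and totally dissipative for $t>2$. The $m$-th Cartesian power of the shift on $\{0,1\}^{\Bbb Z}$ with $\nu_k(0)=\frac12+\frac\theta{\sqrt k}$ for $k\ge1$ and $\nu_k(0)=\frac12$ for $k\le 0$ is conservative if and only if $2m\theta^2\le1$.
\endexample

We do not obtain a formula for $t_0$ that is valid for every trap-free $T$. Example 5.4 shows that such a formula cannot be expressed through $\delta(T)$ alone.

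The paper is organized as follows. \S1 collects preliminaries. Theorems A, B and C are proved in \S2, \S3 and \S4 respectively. \S5 contains Example D and several other examples, including one with a conservative ergodic base.

\head 1. Hopf's decomposition and Poisson measures \endhead

Let $S$ be an invertible nonsingular transformation of a standard probability space $(\Omega,P)$, and let $R_n:=dP\circ S^n/dP$. The {\it conservative part} of $S$ is the set $\{\sum_{n\ge0}R_n=\infty\}$. It depends only on the class of $P$ and is the same for $S^{-1}$. Its complement is the disjoint union of the iterates of a wandering set \cite{Aa}. We call $S$ {\it conservative} if its conservative part is conull, and {\it totally dissipative} if that part is null. In the latter case $\int\sqrt{R_n}\,dP\to0$.

\proclaim{Lemma 1.1} Let $Q\sim P$ be a probability, $Z:=dP/dQ$ and $\rho_n:=dQ\circ S^n/dQ$. For each $\eta>0$,
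$$
P\bigg(\sum_{0\le n<N}R_n<\frac\eta Z\sum_{0\le n<N}\rho_n\ \text{ for some }N\ge1\bigg)\le\eta .
$$
\endproclaim

\demo{Proof} The operator $U\phi:=\rho_1\cdot\phi\circ S$ is a positive isometry of $L^1(Q)$, with $U^n1=\rho_n$ and $U^nZ=R_nZ$. The event in question is therefore $E:=\{\sup_N\sum_{n<N}U^n(\eta-Z)>0\}$. Hopf's maximal ergodic theorem gives $\int_E(\eta-Z)\,dQ\ge0$, that is, $P(E)\le\eta Q(E)$. \qed
\enddemo

We now recall some facts about the Poisson measure $\mu^*$ on the space $X^*$ of configurations (see \cite{DaKoRo1} and \cite{LaPe}). For $f>0$, we have $(f\mu)^*\sim\mu^*$ if and only if $\sqrt f-1\in L^2(\mu)$. In this case we put $\Cal E(f):=d(f\mu)^*/d\mu^*$, and
$$
\int\sqrt{\Cal E(f)}\,d\mu^*=\exp\big(-\tfrac12\|\sqrt f-1\|_2^2\big).\tag1-1
$$
If $T\in\text{Aut}_2(X,\mu)$ then the Radon-Nikodym derivative of $T_*^n$ is $R_n=\Cal E(r_n)$. Also $b(n-m)=\|\sqrt{r_n}-\sqrt{r_m}\|_2^2$, so $\sqrt b$ is even and subadditive.

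Mecke's formula states that, for $\Phi\ge0$,
$$
\iint\Phi(\omega+\delta_x,x)\,d\mu(x)\,d\mu^*(\omega)=\int\sum_{x\in\omega}\Phi(\omega,x)\,d\mu^*(\omega).\tag1-2
$$
In particular, preimages of null sets under $(\omega,x)\mapsto\omega+\delta_x$ are null. Comparing \thetag{1-2} for $\mu$ and for $r_n\mu$, we obtain
$$
R_n(\omega+\delta_x)=R_n(\omega)r_n(x)\quad\text{for a.e. }(\omega,x).\tag1-3
$$

Let $\Cal F_\alpha$ be the convex set of all $f$ with $\alpha^{-1}\le f\le\alpha$ and $f-1\in L^2(\mu)$, and let $f,g\in\Cal F_\alpha$. Under $(f\mu)^*$, the variable $\log(\Cal E(f)/\Cal E(g))$ is the sum of $I(f|g)$ and the compensated Poisson integral of $\log(f/g)$. Moreover, for $0<s<1$,
$$
\aligned
\int\Cal E(g)^s\,d\mu^*&\le\exp\int\big(g^s-1-s(g-1)\big)\,d\mu,\\
\int\frac{\Cal E(f)}{\Cal E(g)}\,d\mu^*&\le\exp\int(f-g)\Big(\frac1g-1\Big)\,d\mu .
\endaligned\tag1-4
$$
Indeed, if $f=g=1$ outside a set of finite measure, then $\Cal E(f)(\omega)=e^{-\int(f-1)d\mu}\prod_{x\in\omega}f(x)$ and both relations are equalities. The general case follows by martingale convergence and Fatou's lemma.

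\proclaim{Lemma 1.3} Let $Y\subset X$, and let $F\in L^\infty(\mu^*)$ satisfy $F(\omega+\delta_x)=F(\omega)$ for a.e. $(\omega,x)\in X^*\times Y$. Then $F$ depends only on $\omega\restriction(X\setminus Y)$.
\endproclaim

\demo{Proof} By iteration, $F$ is a.e. unchanged when finitely many points of $Y$ are added. Let $Y_k\uparrow Y$ with $\mu(Y_k)<\infty$. The event $\{\omega(Y_k)=0\}$ has positive probability, so $F(\omega)=F(\omega\restriction(X\setminus Y_k))$ a.e. Now condition on $\omega\restriction(X\setminus Y)$, and apply Kolmogorov's zero-one law to the independent restrictions of $\omega$ to the sets $Y_{k+1}\setminus Y_k$. \qed
\enddemo

\head 2. The Hopf decomposition of a Poisson suspension \endhead

Fix $T\in\text{Aut}_2(X,\mu)$. In \cite{DaKoRo2, Theorem 7.2}, uniform bounds on all the $r_n$ are used to show that the conservative part is invariant under finitely supported measure preserving transformations. We will instead move a single particle along its own orbit. This needs a bound on $r_1$ only, and a classical averaging provides such a bound without changing the class of $\mu^*$.

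\proclaim{Lemma 2.1} There is $\bar\mu\sim\mu$, with the same sets of finite measure as $\mu$, such that $\bar\mu^*\sim\mu^*$ and $\frac12\le\frac{d\bar\mu\circ T}{d\bar\mu}\le2$.
\endproclaim

\demo{Proof} Put $h:=\frac13\sum_{n\in\Bbb Z}2^{-|n|}r_n$. The weights sum to $1$ and the function $s\mapsto(\sqrt s-1)^2$ is convex. Hence
$$
\|\sqrt h-1\|_2^2\le\frac13\sum_{n}2^{-|n|}b(n)\le\frac{b(1)}3\sum_n2^{-|n|}n^2<\infty .
$$
So $\bar\mu:=h\mu$ is $\sigma$-finite and $\bar\mu^*\sim\mu^*$. The triangle inequality in $L^2(A,\mu)$ shows that $\mu(A)$ and $\bar\mu(A)$ are finite simultaneously. The bound on the derivative follows from $\bar\mu=\frac13\sum_n2^{-|n|}\mu\circ T^n$. \qed
\enddemo

\proclaim{Lemma 2.2} Let $F\in L^\infty(\mu^*)$ satisfy $F(\omega+\delta_{Tx})=F(\omega+\delta_x)$ for a.e. $(\omega,x)$. Then $F(\omega+\delta_x)=F(\omega)$ for a.e. $(\omega,x)\in X^*\times(X\setminus X_f)$.
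\endproclaim

\demo{Proof} Let $u\ge0$ be bounded with support of finite measure. Put $m:=e^{-u}\mu$ and
$$
g(x):=\int\big(F(\omega+\delta_x)-F(\omega)\big)\,dm^*(\omega).
$$
Then $g\circ T=g$. For every bounded $v$ with support of finite measure, \thetag{1-2} gives
$$
\bigg|\int vg\,dm\bigg|=\bigg|\int F(\omega)\big(\omega(v)-m(v)\big)\,dm^*(\omega)\bigg|\le\|F\|_\infty\|v\|_{L^2(m)} .
$$
Hence $g\in L^2(m)=L^2(\mu)$. The sets $\{|g|>\epsilon\}$ are thus invariant and of finite measure, so $g=0$ a.e. outside $X_f$. The density $dm^*/d\mu^*$ is proportional to $e^{-\omega(u)}$, and countably many functions of this form span a dense subspace of $L^2(\mu^*)$. The lemma follows. \qed
\enddemo

\proclaim{Theorem 2.3} Let $C$ be the conservative part of $(X^*,\mu^*,T_*)$. Then $1_C$ depends only on $\omega\restriction X_0$. Furthermore, $C$ is null or conull if and only if $T_*\times T$ is conservative on $C\times X_0$.
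\endproclaim

\demo{Proof} Replacing $\mu$ with $\bar\mu$ changes neither $C$ nor $X_0$. So we may assume that $\frac12\le r_1\le2$. Put $F:=1_C$. By \thetag{1-3},
$$
F(\omega+\delta_x)=1\iff\sum_{n\ge0}R_n(\omega)r_n(x)=\infty.\tag2-1
$$
The chain rule gives $r_n(Tx)=r_n(x)\,r_1(T^nx)/r_1(x)$. Thus $r_n(Tx)/r_n(x)$ lies in $[\frac14,4]$ for all $n$, and $F(\omega+\delta_{Tx})=F(\omega+\delta_x)$ a.e. By Lemma 2.2, adding a point of $X\setminus X_f$ does not change $F$.

Now let $A$ be an invariant set of finite measure. The measure $\mu^*\otimes(\mu\restriction A)$ is finite. So, for $x\in A$, \thetag{2-1} says that $F(\omega+\delta_x)=1$ exactly when $(\omega,x)$ lies in the conservative part of $T_*\times T$. Suppose that $A$ carries an equivalent invariant probability. Computing the conservative part with that probability, we see that it is $C\times A$. Hence adding a point of $X_1$ does not change $F$ either, and the first claim follows from Lemma 1.3.

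For an arbitrary invariant $A$ of finite measure we have $\int_Ar_n\,d\mu=\mu(A)$. Integrating the series in \thetag{2-1} over $x\in A$, we obtain
$$
F(\omega+\delta_x)\le F(\omega)\quad\text{for a.e. }(\omega,x)\in X^*\times X_f.\tag2-2
$$
Equality holds a.e. on $X^*\times X_0$ if and only if $T_*\times T$ is conservative on $C\times X_0$. By Lemma 1.3 with $Y=X$, it holds if and only if $F$ is constant. \qed
\enddemo

The trap does not change when $\mu$ is scaled, so Theorem A(i) is proved. The next statement extends \cite{DaKoRo2, Proposition 7.3} from $\text{Aut}_1$ to $\text{Aut}_2$, with the same idea of proof.

\proclaim{Proposition 2.4} The function $t\mapsto\mu_t^*(C_t)$ is nonincreasing.
\endproclaim

\demo{Proof} Write $R_n^t$ for the derivative at intensity $t$. If $(\omega,\omega')$ has law $\mu_s^*\otimes\mu_t^*$, then $\omega+\omega'$ has law $\mu_{s+t}^*$. Given the sum, the pair is obtained by colouring the points independently with probabilities $\frac s{s+t}$ and $\frac t{s+t}$. This conditional law is the same when $\mu$ is replaced by $\mu\circ T^n$. Therefore $R_n^{s+t}(\omega+\omega')=R_n^s(\omega)R_n^t(\omega')$ a.e. Since $\int R_n^t\,d\mu_t^*=1$, the convergence of $\sum_nR_n^s(\omega)$ implies that of $\sum_nR_n^{s+t}(\omega+\omega')$ for a.e. $\omega'$. \qed
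\enddemo

Theorem A(ii) follows from Theorem 2.3 and Proposition 2.4. Note that bounded distortion implies $\mu(X_0)=0$. Indeed, on an invariant set of finite measure, any weak limit point of $(\bar r_N)$ is an invariant density with values in $[\alpha^{-1},\alpha]$.

\demo{Proof of Theorem {\rm A(iii)}} Put $\phi(n):=\mu(A)^{-1}\int_A\sqrt{r_n}\,d\mu\in[0,1]$. The Koopman operator of $T\restriction A$ has no nonzero invariant vector $f$. Otherwise $|f|^2\mu$ would be a finite invariant measure, contradicting $A\subset X_0$. By the mean ergodic theorem, the even nonnegative sequence $\phi$ tends to $0$ in density.

Put $q_0:=1$. Given $q_{k-1}$, choose a multiple $q_k\ge2q_{k-1}$ of $q_{k-1}$ such that
$$
\sum_{j\ne0}\sum_{m\in\Bbb Z}\exp\Big(-\frac{j^2+m^2q_{k-1}^{-2}}k\Big)\phi(jq_k+m)\le2^{-k}.\tag2-3
$$
This is possible because, by dominated convergence, the average of the left side over $q_k=2q_{k-1},3q_{k-1},\dots,Lq_{k-1}$ tends to $0$ as $L\to\infty$.

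Let $(\widetilde X,\widetilde\mu)$ be a disjoint union of circles indexed by $k\ge1$, where the $k$-th circle carries the density $(q_k/q_{k-1})^2(2+\cos2\pi y)^2$. Let $\widetilde T$ rotate the $k$-th circle by $1/q_k$. Then $\widetilde T$ is trap-free, and its function $b$ is
$$
\widetilde b(n)=\sum_{k\ge1}2\Big(\frac{q_k}{q_{k-1}}\Big)^2\sin^2\frac{\pi n}{q_k}.
$$
In particular $\widetilde b(q_j)\le2\pi^2\sum_{k>j}(q_j/q_{k-1})^2\le3\pi^2$ for all $j\ge0$. Hence $\widetilde T\in\text{Aut}_2(\widetilde X,\widetilde\mu)$. Fix $t>0$, and let $\widetilde R_n$ be the derivatives of $\widetilde T_*$ at intensity $t$. By \thetag{1-1}, the integrals of $\widetilde R_{q_j}^{1/2}$ do not tend to $0$. So $\widetilde T_*$ is not totally dissipative, and it is conservative by Theorem 2.3. Thus $\{\omega(A)=0\}$ lies in the conservative part of the suspension of $(T\restriction A)\sqcup\widetilde T$.

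Let $q_k/2<n\le q_{k+1}/2$, and write $n=jq_k+m$ with $|m|\le q_k/2$. Then $j\ne0$. The terms with indices $k$ and $k+1$ give
$$
\widetilde b(n)\ge8\frac{m^2}{q_{k-1}^2}+8\frac{n^2}{q_k^2}\ge8\frac{m^2}{q_{k-1}^2}+2j^2.
$$
Applying \thetag{2-3} for all $k\ge1/t$, we get $\sum_{n\ge0}e^{-t\widetilde b(n)/2}\phi(n)<\infty$. By \thetag{1-1}, this series is the expectation of $\sum_n(\widetilde R_n(\omega)r_n(x))^{1/2}$ for $x$ uniformly distributed in $A$. Hence almost every configuration with exactly one point in $A$ is dissipative. By \thetag{2-2}, so is almost every configuration with more points in $A$. \qed
\enddemo

\head 3. The bifurcation point over an arbitrary base \endhead

In this section $T$ has bounded distortion, so $r_n\in\Cal F_\alpha$ for all $n$. Constants may depend on $\alpha$. We write $P:=\mu_t^*$ and $P_n:=P\circ T_*^n=(r_n\mu_t)^*$.

The lower bounds on $t_0$ rest on the observation that, in a totally dissipative system, a sample from $P_n$ nearly determines $n$. The next lemma is a form of the converse to the coding theorem due to Verd\'u and Han \cite{VeHa}.

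\proclaim{Lemma 3.1} Suppose that $(X^*,P,T_*)$ is totally dissipative. Let $F_j\subset\Bbb Z$ be nonempty finite sets, let $Q_j\sim P$ be probabilities, and let $s_j\to\infty$. Then
$$
\frac1{\#F_j}\sum_{n\in F_j}P_n\Big(\log\frac{dP_n}{dQ_j}\le\log\#F_j-s_j\Big)\to0 .
$$
\endproclaim

\demo{Proof} Let $X^*=\bigsqcup_{i\in\Bbb Z}T_*^iW$ and let $\epsilon>0$. Choose $k$ such that the set $W':=\bigsqcup_{|i|\le k}T_*^iW$ satisfies $P(W')>1-\epsilon$. Put $E_n:=T_*^{-n}W'$. Then $P_n(E_n)>1-\epsilon$ and $\sum_nQ_j(E_n)=2k+1$. The $n$-th probability in the statement is at most $\epsilon+\#F_j\,e^{-s_j}Q_j(E_n)$. So the average is at most $\epsilon+(2k+1)e^{-s_j}$. \qed
\enddemo

\proclaim{Proposition 3.2} Let $\#F_j\to\infty$, $w_j\in\Cal F_\alpha$ and $\eta>0$. If
$$
\frac t{\#F_j}\sum_{n\in F_j}I(r_n|w_j)\le(1-\eta)\log\#F_j\quad\text{for all }j,
$$
then $(X^*,\mu_t^*,T_*)$ is conservative.
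\endproclaim

\demo{Proof} Put $Q_j:=(w_j\mu_t)^*$ and $L:=\log(dP_n/dQ_j)$. Under $P_n$, the mean of $L$ is $tI(r_n|w_j)$, and $P_n(L<-s)\le e^{-s}$. Hence the mean of $L^+$ is at most $tI(r_n|w_j)+1$. Take $s_j:=\sqrt{\log\#F_j}$. By Markov's inequality, the lower limit of the averages in Lemma 3.1 is at least $\eta$. So $T_*$ is not totally dissipative, and Theorem 2.3 applies. \qed
\enddemo

For the opposite bound we compare $\mu$ with the nearest mixture of its translates. Such projections are a standard tool in hypothesis testing (see \cite{GrHeKo}).

\proclaim{Proposition 3.3} If $t>\limsup_N\frac{\log N}{K_N}$ then $(X^*,\mu_t^*,T_*)$ is totally dissipative.
\endproclaim

\demo{Proof} Let $w$ attain the minimum $K_N=\int(w-1-\log w)\,d\mu$, and put $Z:=d\mu_t^*/d(w\mu_t)^*$. Differentiating along the segment from $w$ to $r_n$, we obtain $\int(r_n-w)(1-\frac1w)\,d\mu\ge0$ for $N\le n<2N$. By \thetag{1-4},
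$$
\int R_nZ\,dP\le1\qquad(N\le n<2N).
$$
For $0<s<1$ and $\alpha^{-1}\le w\le\alpha$ we have
$$
\align
w^s-1-s(w-1)&=(w^s-1-s\log w)-s(w-1-\log w)\\
&\le-s(1-Cs)(w-1-\log w).
\endalign
$$
So \thetag{1-4} also gives $\int Z^{-s}dP\le\exp(-ts(1-Cs)K_N)$. Fix $s$ and $\eta>0$ such that $t(1-Cs)K_N\ge(1+\eta)\log N$ for all large $N$. Put $p:=s/(1+s)$, so that $p=(1-p)s$. By H\"older's inequality,
$$
\int\bigg(\sum_{N\le n<2N}R_n\bigg)^pdP\le\bigg(\int Z\sum_{N\le n<2N}R_n\,dP\bigg)^p\bigg(\int Z^{-s}dP\bigg)^{1-p}\le N^{-p\eta}.
$$
Summing over $N=2^j$, we conclude that $\sum_nR_n<\infty$ a.e. \qed
\enddemo

\demo{Proof of Theorem {\rm B}} (i) Apply Proposition 3.3, and apply Proposition 3.2 to $F=[0,N)$ and $w=\bar r_N$ along a suitable sequence of $N$.

(ii) We have $I(r_n|1)\le Cb(n)$. For the lower bound, apply Proposition 3.2 with $w_j=1$ to finite subsets of the sets $\{n\mid b(n)\le s\}$. If $t>2\delta(T)$ then $\sum_ne^{-tb(n)/2}<\infty$, so $\sum_n\sqrt{R_n}<\infty$ a.e. by \thetag{1-1}.

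(iii) Put $c(N):=\max_{0\le n<2N}\|r_n-1\|_3^3$ and $b^*(N):=\max_{0\le n\le N}b(n)$. Taylor's formula gives, for $f,g\in\Cal F_\alpha$ and $0\le n,m<2N$,
$$
\align
I(f|g)&=\tfrac12\|f-g\|_2^2+O\big(\|f-1\|_3^3+\|g-1\|_3^3\big),\\
\langle r_n-1,r_m-1\rangle&=4\langle\sqrt{r_n}-1,\sqrt{r_m}-1\rangle+O(c(N))\\
&=2\big(b(n)+b(m)-b(n-m)\big)+O(c(N)).
\endalign
$$
A convex combination $w$ of $r_0,\dots,r_{2N-1}$ satisfies $\|w-1\|_3^3\le c(N)$. Hence, for $0\le n<N$,
$$
I(r_n|\bar r_N)=\frac2N\sum_{0\le m<N}b(n-m)-\frac1{N^2}\sum_{0\le m,m'<N}b(m-m')+O(c(N)).\tag3-1
$$
Averaging over $n$ gives $J_N\le b^*(N)+O(c(N))$. Similarly, if $w=\sum_{N\le n<2N}p_nr_n$ is a convex combination, then
$$
I(1|w)=\sum_{n,m}p_np_m\big(b(n)+b(m)-b(n-m)\big)+O(c(N)).
$$
Therefore $K_N\ge2\min_{N\le n<2N}b(n)-b^*(N)-O(c(N))$. Subadditivity of $\sqrt b$ gives $b^*(2N)\le4b^*(N)$, so the hypotheses imply $c(N)=o(b(N))$. Thus $J_N\le(1+o(1))b(N)$ and $K_N\ge(1-o(1))b(N)$, and (i) applies.

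(iv) By (iii), $t_0=1/\beta$. It remains to consider $t=1/\beta$. Put $Q_N:=(\bar r_N\mu_t)^*$ and $L:=\log(dP_n/dQ_N)$ for $0\le n<N$. By \thetag{3-1}, the $P_n$-mean of $L$ is $\log N+O(\sqrt{\log N})$, uniformly in $n$. Its variance $t\int r_n\log^2(r_n/\bar r_N)\,d\mu$ is comparable to its mean. The centred variable is a compensated Poisson integral of a function bounded by $2\log\alpha$. Hence it is asymptotically normal, uniformly in $n$. It follows that $P_n(L\le\log N-\sqrt{\log N})$ is bounded below by a positive constant for all large $N$ and all $0\le n<N$. By Lemma 3.1 and Theorem 2.3, $T_*$ is conservative. \qed
\enddemo

\head 4. An exact criterion for monotone Bernoulli shifts \endhead

Let $(Sx)_k:=x_{k+1}$ on $(\Lambda^{\Bbb Z},P)$, where $P=\bigotimes_{k\in\Bbb Z}\nu_k$ and $\nu_k=\nu$ for $k\le0$. The $k$-th marginal of $P\circ S^n$ is $\nu_{k-n}$.

\definition{Definition 4.1} Let $(Y,\lambda)$ be a standard finite measure space. Let $a_k$, $k\ge1$, be positive integrable functions on $Y$ such that, for each $y$, either $a_1(y)\ge a_2(y)\ge\dots\ge1$ or $a_1(y)\le a_2(y)\le\dots\le1$. We call $S$ {\it monotone} in each of the following cases:
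\roster
\item"(a)" $(\Lambda,\nu)=(Y,\lambda)$ and $\nu_k=a_k\nu$;
\item"(b)" $(\Lambda,\nu)=(Y^*,\lambda^*)$ and $\nu_k=(a_k\lambda)^*$;
\item"(c)" $S$ is a finite direct product of shifts of the kinds (a) and (b).
\endroster
We call $S$ {\it bounded} if, in addition, all the $a_k$ take values in a fixed interval $[\alpha^{-1},\alpha]$.
\enddefinition

In case (b), $S$ is the Poisson suspension of the map $T(y,k):=(y,k-1)$ on $Y\times\Bbb Z$. The $k$-th layer carries the measure $a_k\lambda$, with $a_k:=1$ for $k\le0$.

Let $Q_M$ be the product measure obtained from $P$ by replacing $\nu_1,\dots,\nu_M$ with $\nu$. Thus $Z_M=dP/dQ_M$. Put $D_M:=-\log\int Z_M^{-1/2}dP$. For probabilities $P'$ and $P''$ let $d^2(P',P''):=\int(\sqrt{dP'}-\sqrt{dP''})^2$. Under direct products, $d^2$ is subadditive and $D_M$ is additive.

\proclaim{Lemma 4.2} A monotone shift is nonsingular, and for all $n,M\ge1$,
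$$
d^2(Q_M,Q_M\circ S^n)\le4nD_M/M .
$$
\endproclaim

\demo{Proof} It suffices to treat (a) and (b). Put $\epsilon_k:=\sqrt{a_k}-1\in L^2(\lambda)$, with $\epsilon_0:=0$. In both cases
$$
d^2(\nu_k,\nu_l)\le\|\epsilon_k-\epsilon_l\|_2^2\qquad\text{and}\qquad\int\sqrt{d\nu_k\,d\nu}\le e^{-\|\epsilon_k\|_2^2/2}.
$$
The second inequality gives $D_M\ge M\|\epsilon_M\|_2^2/2$. By monotonicity we have, pointwise on $Y$,
$$
\sum_{k\ge M}(\epsilon_k-\epsilon_{k+n})^2\le|\epsilon_M|\sum_{k\ge M}(|\epsilon_k|-|\epsilon_{k+n}|)\le n\epsilon_M^2 .
$$
For $M=n=1$, this and Kakutani's criterion show that $S$ is nonsingular. In general,
$$
d^2(Q_M,Q_M\circ S^n)\le\sum_{M<k\le M+n}\|\epsilon_k\|_2^2+\sum_{k>M}\|\epsilon_k-\epsilon_{k+n}\|_2^2\le2n\|\epsilon_M\|_2^2 .\qed
$$
\enddemo

Monotonicity enters the next theorem only through this lemma.

\proclaim{Theorem 4.3} Let $S$ be monotone, and put $G_j:=2^j/Z_{2^j}$. Almost surely, for all large $j$ and $M=2^j$,
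$$
\align
\sum_{M\le n<2M}R_n&\le j^2G_j,\tag4-1\\
\max_{M\le n\le2M}\frac n{Z_n}&\le2j^2G_j,\tag4-2\\
\sum_{0\le n<M}R_n&\ge\frac{G_j}{8j^5}.\tag4-3
\endalign
$$
Consequently, $\log\sum_{0\le n<N}R_n=\max_{1\le n\le N}\log(n/Z_n)+O(\log\log N)$ a.s.
\endproclaim

\demo{Proof} By the Borel-Cantelli lemma, it suffices to show that each inequality fails with probability $O(j^{-2})$.

For $n\ge M$ we have $Z_MR_n=\prod_{k>M}\frac{d\nu_{k-n}}{d\nu_k}(x_k)$, which has mean $1$. So Markov's inequality takes care of \thetag{4-1}. The sequence $(Z_M/Z_n)_{n\ge M}$ is a positive martingale with mean $1$. So Doob's inequality takes care of \thetag{4-2}.

For \thetag{4-3} we distinguish two cases. Suppose first that $D_M\ge j$. Then
$$
P(G_j>1)=P(Z_M^{-1/2}>M^{-1/2})\le2^{j/2}e^{-j},
$$
while \thetag{4-3} holds whenever $G_j\le1$, because $R_0=1$.

Now suppose that $D_M<j$. Put $N:=\lceil M/j^3\rceil\le M$ and $\rho_n:=dQ_M\circ S^n/dQ_M$. For $n\ge0$, the function $\rho_n$ depends only on the coordinates $x_k$ with $k>M$. These have the same law under $P$ and under $Q_M$. By Lemma 4.2, for $0\le n<N$,
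$$
P(\rho_n<\tfrac14)=Q_M(\rho_n<\tfrac14)\le4\int(1-\sqrt{\rho_n})^2dQ_M\le16j^{-2}.
$$
Hence, outside a set of probability $32j^{-2}$, at least half of the $\rho_n$ with $0\le n<N$ are at least $\frac14$, and then $\sum_{n<N}\rho_n\ge N/8$. Apply Lemma 1.1 with $Q=Q_M$ and $\eta=j^{-2}$. Outside a further set of probability $j^{-2}$,
$$
\sum_{0\le n<N}R_n\ge\frac N{8j^2Z_M}\ge\frac{G_j}{8j^5}.
$$

For the last claim put $l:=\lfloor\log_2N\rfloor$, $\Sigma_N:=\sum_{0\le n<N}R_n\ge1$ and $\Pi_N:=\max_{1\le n\le N}n/Z_n\ge1/Z_1$. By \thetag{4-1}, $\Sigma_N\le C(x)+l^3\,\Pi_N$. By \thetag{4-2} and \thetag{4-3}, $\Pi_N\le C(x)+16\,l^7\,\Sigma_N$. \qed
\enddemo

In the bounded case, the fluctuations of $\log Z_N$ absorb the error term.

\proclaim{Theorem 4.4} Let $S$ be monotone and bounded. Exactly one of the following holds.
\roster
\item"(i)" $S$ is conservative, $\liminf_NZ_N/N=0$ a.s., and a.s. $B(V_N)\ge H_N-\log N$ for infinitely many $N$.
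\item"(ii)" $S$ is totally dissipative, $Z_N/N\to\infty$ a.s., and a.s. $B(V_N)<H_N-\log N$ for all large $N$.
\endroster
\endproclaim

\demo{Proof} The variables $\xi_k:=\log\frac{d\nu_k}{d\nu}(x_k)$ are independent. Let $h_k$ and $v_k$ be their means and variances. We claim that
$$
C^{-1}h_k\le v_k\le Ch_k\qquad\text{and}\qquad E(\xi_k-h_k)^4\le Cv_k.\tag4-4
$$
In cases (a) and (b), $h_k=\int(a_k\log a_k-a_k+1)\,d\lambda$, and both $h_k$ and $v_k$ are comparable to $\|a_k-1\|_2^2$. In case (a), $|\xi_k|\le\log\alpha$. In case (b), the fourth central moment is $3v_k^2+\int a_k\log^4a_k\,d\lambda$, and the $v_k$ are bounded. This proves \thetag{4-4} in these two cases, and \thetag{4-4} passes to finite products.

If $V_N$ is bounded, then so is $H_N$, and $\log Z_N$ converges a.s. Then (i) holds by Theorem 4.3. So assume that $V_N\to\infty$.

By the Skorokhod embedding \cite{HaHe, Appendix I}, we may write $\log Z_N=H_N-B(\tau_N)$. Here $\tau_N$ has independent increments, the $k$-th of which has mean $v_k$ and second moment $O(v_k)$. Since $\sum_kv_k(1+V_k)^{-1.2}<\infty$, Kolmogorov's criterion gives $\tau_N-V_N=o(V_N^{0.6})$ a.s. The oscillation of $B$ on $[s-s^{0.6},s+s^{0.6}]$ is a.s. $o(s^{0.4})$. Hence
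$$
\log Z_N=H_N-B(V_N)+o(V_N^{0.4})\quad\text{a.s.}\tag4-5
$$
Put
$$
\ell:=\liminf_{N\to\infty}\frac{H_N-\log N-B(V_N)}{V_N^{0.45}}=\liminf_{N\to\infty}\frac{\log(Z_N/N)}{V_N^{0.45}} .
$$
By the zero-one law, $\ell$ is an a.s. constant element of $[-\infty,\infty]$. The function $g(s):=(1+s)^{0.45}-1$ has a square integrable derivative. By the Cameron-Martin theorem, $B$ and $B+g$ have equivalent laws. Replacing $B$ with $B+g$ replaces $\ell$ with $\ell-1$. Therefore $\ell=\pm\infty$.

Note also that $\log Z_N=O(V_N)$ a.s., by \thetag{4-4} and \thetag{4-5}.

Suppose that $\ell=+\infty$. Then a.s. $Z_N\ge N$ eventually, and so $V_N\ge c\log N$ eventually, for some $c>0$. Consequently $G_j\le\exp(-c'j^{0.45})$ eventually, with $c'>0$. By \thetag{4-1}, $\sum_nR_n<\infty$ a.s., and (ii) holds.

Suppose that $\ell=-\infty$. Then a.s. there are infinitely many $N$ with $\log(N/Z_N)\ge V_N^{0.45}$. Take a large such $N$. If $V_N\ge\sqrt{\log N}$, then $\log(N/Z_N)\ge(\log N)^{0.2}$. If $V_N<\sqrt{\log N}$, the same bound follows from $\log Z_N=O(V_N)$. This exceeds the error term in Theorem 4.3. Hence $\sum_nR_n=\infty$ a.s., and (i) holds. \qed
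\enddemo

Theorem C is proved. We now make the criterion explicit.

\proclaim{Corollary 4.5} Let $S$ be monotone and bounded, with $V_N\to\infty$.
\roster
\item"(i)" In case \rom{(b)}, the bifurcation point is $t_0=\limsup_N\frac{\log N}{H_N}$, where
$$
H_N=\sum_{k=1}^N\int(a_k\log a_k-a_k+1)\,d\lambda .
$$
\item"(ii)" If $\liminf_N(H_N-\log N)/\sqrt{V_N}<\infty$, then $S$ is conservative.
\item"(iii)" If $\liminf_N(H_N-\log N)/\sqrt{2V_N\log\log V_N}>1$, then $S$ is totally dissipative.
\item"(iv)" Let $H_N-\log N=\sqrt{V_N}\,\psi(V_N)+O(V_N^{0.45})$, where $\psi$ is positive and nondecreasing. Then $S$ is conservative if and only if
$$
\int_1^\infty\psi(s)\,e^{-\psi(s)^2/2}\,\frac{ds}s=\infty .
$$
\endroster
\endproclaim

\demo{Proof} (i) Scaling $\lambda$ by $t$ multiplies $H_N$ and $V_N$ by $t$, and $B(tV_N)=o(H_N)$ a.s. Now apply Theorem 4.4.

(ii) Along a subsequence, the events $\{B(V_N)\ge H_N-\log N\}$ have probabilities bounded away from $0$. This excludes case (ii) of Theorem 4.4.

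(iii) This follows from the law of the iterated logarithm.

(iv) By Kolmogorov's test \cite{ItMc}, the integral diverges if and only if a.s. $B(s)\ge\sqrt s\,\psi(s)$ for arbitrarily large $s$. If it converges then $\ell>-\infty$, so $\ell=+\infty$. Suppose that it diverges. The increments of $V_N$ are bounded, and the oscillation of $B$ on $[V_N,V_{N+1}]$ is a.s. $O(\sqrt{\log V_N})$. Since $\sqrt s\,\psi(s)$ increases, we get $\ell<+\infty$, so $\ell=-\infty$. \qed
\enddemo

\head 5. Examples \endhead

In Examples 5.1, 5.2 and 5.4 we use case (b) of Definition 4.1, with $Y=[0,1]$ and $\lambda$ equal to $t$ times Lebesgue measure.

\example{Example 5.1} Let $a_k:=\exp(-(k+1)^{-1/2})$. Up to a shift of the index and inversion of the transformation, this is the system of \cite{DaKoRo2, Example 3.8 and Remark 4.3}. We have
$$
H_N=\tfrac t2\log N+O(1),\qquad V_N=t\log N+O(1).
$$
By Corollary 4.5, the suspension is conservative for $t\le2$ and totally dissipative for $t>2$. By \cite{DaKoRo2, Theorem 4.2}, it is weakly mixing and of stable type $III_1$ for all $t\le2$, the bifurcation point included.

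Theorem 4.3 and \thetag{4-5} give more. For $t\le2$,
$$
\frac1{\log N}\log\sum_{0\le n<N}R_n\to1-\frac t2\quad\text{a.s.}
$$
By Lemma 1.1, this limit does not change when the measure is replaced by an equivalent probability. (It is the critical dimension of \cite{Mo}.) So these $III_1$ systems are pairwise nonisomorphic. For $t=2$, the variables $(2\log N)^{-1/2}\log\sum_{n<N}R_n$ converge in distribution to $\max_{0\le s\le1}B(s)$.
\endexample

\example{Example 5.2} Both behaviours occur at the bifurcation point. For $0<\gamma<1$ let
$$
a_k:=\exp\big(-(k+1)^{-1/2}(1+\log^{-\gamma}(k+1))\big).
$$
Again $t_0=2$. At $t=2$ we have $V_N\sim2\log N$ and $H_N-\log N\sim\frac2{1-\gamma}(\log N)^{1-\gamma}$. By Corollary 4.5(ii) and (iii), the critical suspension is conservative if $\gamma\ge\frac12$ and totally dissipative if $\gamma<\frac12$.
\endexample

\example{Example 5.3} Let $\Lambda=\{0,1\}$, let $\nu$ be uniform, and let $\nu_k(0):=\frac12+\theta/\sqrt k$ for $k\ge1$, where $0<\theta<\frac12$. Shifts of this form were considered in \cite{VaWa}. For the $m$-th Cartesian power, $H_N=2m\theta^2\log N+O(1)$. So this power is conservative if $2m\theta^2\le1$ and totally dissipative otherwise. For instance, if $\theta=\frac16$ then the $18$th power is conservative and the $19$th is not.
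\endexample

\example{Example 5.4} Fix $\kappa>0$ with $\kappa\ne1$. Let $a_k:=\kappa$ on $[0,1/k]$ and $a_k:=1$ elsewhere. At $t=1$,
$$
H_N\sim(\kappa\log\kappa-\kappa+1)\log N,\qquad b(n)\sim2(\sqrt\kappa-1)^2\log n .
$$
Hence
$$
\frac{t_0}{\delta(T)}=\frac{2(\sqrt\kappa-1)^2}{\kappa\log\kappa-\kappa+1}.
$$
This ratio tends to $2$ as $\kappa\to0$ and to $0$ as $\kappa\to\infty$. So in Theorem B(ii) the constant $2$ is optimal and $c_\alpha$ must depend on $\alpha$. Also, the assumption on $\|r_n-1\|_3$ in Theorem B(iii) cannot be dropped.
\endexample

\example{Example 5.5} We finish with an ideal gas of planar random walks. Let $X$ be the space of two-sided nearest neighbour paths $x=(x_n)_{n\in\Bbb Z}$ in $\Bbb Z^2$, and let $T$ be the shift. Let $m$ be the invariant Markov measure of the simple random walk $(\zeta_n)$ whose one-dimensional marginal is the counting measure. The walk is irreducible and recurrent, so $T$ is conservative and ergodic \cite{Aa}. For $c>0$ put
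$$
\epsilon(v):=\frac c{1+|v|},\qquad d\mu(x):=(1+\epsilon(x_0))^2\,dm(x).
$$
Then $T$ has bounded distortion. Since $\sum_v\epsilon(v)^3<\infty$, the norms $\|r_n-1\|_3$ are bounded. Further, $b(n)=E\,\Phi(\zeta_n)$, where $\zeta_0=0$ and
$$
\Phi(z):=\sum_{v\in\Bbb Z^2}(\epsilon(v+z)-\epsilon(v))^2=4\pi c^2\log(1+|z|)+O(1).
$$
Indeed, each of the two discs of radius $|z|/2$ centred at $0$ and $-z$ contributes $2\pi c^2\log(1+|z|)+O(1)$, and outside them the terms are $O(|z|^2|v|^{-4})$. Jensen's inequality and the local limit theorem give $E\log(1+|\zeta_n|)=\frac12\log n+O(1)$. Thus $b(n)=2\pi c^2\log n+O(1)$. By Theorem B(iv), $(X^*,\mu_t^*,T_*)$ is conservative if $2\pi c^2t\le1$ and totally dissipative otherwise.
\endexample

\Refs
\widestnumber\key{DaKoRo2}

\ref\key Aa \by J. Aaronson \book An introduction to infinite ergodic theory \publ Amer. Math. Soc. \yr1997\endref

\ref\key ArIsMa \by Y. Arano, Y. Isono and A. Marrakchi \paper Ergodic theory of affine isometric actions on Hilbert spaces \jour Geom. Funct. Anal. \vol31 \yr2021\endref

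\ref\key Be \by T. Berendschot \paper Phase transitions for non-singular Bernoulli actions \jour Ergodic Theory Dynam. Systems \vol44 \yr2024\endref

\ref\key BeVa \by T. Berendschot and S. Vaes \paper Bernoulli actions of type $III_0$ with prescribed associated flow \paperinfo arXiv:2106.02471\endref

\ref\key BjKoVa \by M. Bj\"orklund, Z. Kosloff and S. Vaes \paper Ergodicity and type of nonsingular Bernoulli actions \jour Invent. Math. \vol224 \yr2021\endref

\ref\key DaKo \by A. I. Danilenko and Z. Kosloff \paper Krieger's type of nonsingular Poisson suspensions and IDPFT systems \paperinfo arXiv:2010.00405\endref

\ref\key DaKoRo1 \by A. I. Danilenko, Z. Kosloff and E. Roy \paper Nonsingular Poisson suspensions \paperinfo arXiv:2002.02207\endref

\ref\key DaKoRo2 \by A. I. Danilenko, Z. Kosloff and E. Roy \paper Generic nonsingular Poisson suspension is of type $III_1$ \paperinfo arXiv:2002.05094\endref

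\ref\key DaLe \by A. I. Danilenko and M. Lema\'nczyk \paper Ergodic cocycles of IDPFT systems and nonsingular Gaussian actions \paperinfo arXiv:2006.08567\endref

\ref\key GrHeKo \by P. Gr\"unwald, R. de Heide and W. Koolen \paper Safe testing \jour J. R. Stat. Soc. Ser. B \vol86 \yr2024\endref

\ref\key HaHe \by P. Hall and C. C. Heyde \book Martingale limit theory and its application \publ Academic Press \yr1980\endref

\ref\key ItMc \by K. It\^o and H. P. McKean \book Diffusion processes and their sample paths \publ Springer \yr1965\endref

\ref\key LaPe \by G. Last and M. Penrose \book Lectures on the Poisson process \publ Cambridge Univ. Press \yr2018\endref

\ref\key Mo \by G. Mortiss \paper An invariant for non-singular isomorphism \jour Ergodic Theory Dynam. Systems \vol23 \yr2003\endref

\ref\key Sh \by L. A. Shepp \paper Covering the line with random intervals \jour Z. Wahrsch. Verw. Gebiete \vol23 \yr1972\endref

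\ref\key VaWa \by S. Vaes and J. Wahl \paper Bernoulli actions of type $III_1$ and $L^2$-cohomology \jour Geom. Funct. Anal. \vol28 \yr2018\endref

\ref\key VeHa \by S. Verd\'u and T. S. Han \paper A general formula for channel capacity \jour IEEE Trans. Inform. Theory \vol40 \yr1994\endref

\endRefs

\enddocument
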